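\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A linear approach to the Hessian eigenvalue]{A linear approach to the
spectral characterization and the approximation of the Hessian eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of N.~Q.~Le on the $k$-Hessian
eigenvalue of a smooth, bounded, $(k-1)$-convex domain: its spectral
characterization, the convergence of an inverse iterative scheme, and the
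convergence of the Hessians of the iterates. The quotients of the iterates by
an eigenfunction satisfy a linear differential inequality, which we integrate
against two test functions. The argument is the same for all $1\le k\le n$. It
also shows that the whole sequence of iterates converges uniformly to an
eigenfunction, which had been left open for $2\le k\le n-1$.
\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

This paper gives a simpler route to the results of Le \cite{Le22} on the
$k$-Hessian eigenvalue problem. We first describe the problem and the earlier
work.

\subsection{The $k$-Hessian eigenvalue problem}
Throughout, $n\ge2$, $1\le k\le n$, and $\Om\subset\R^n$ is a bounded,
connected, smooth domain, which is uniformly $(k-1)$-convex if $k\ge 2$. Let
$\sigma_j$ be the $j$-th elementary symmetric function on $\R^n$, and let
$S_j(X)$ be $\sigma_j$ of the eigenvalues of a symmetric matrix $X$. We write
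$\Gamma_k$ both for the cone $\{\sigma_1>0,\dots,\sigma_k>0\}$ in $\R^n$ and for
the cone $\{S_1>0,\dots,S_k>0\}$ of symmetric matrices. A function
$u\in C^2(\Om)\cap C(\Ob)$ is \emph{$k$-admissible} if $D^2u\in\Gamma_k$ in
$\Om$. Then $\Delta u>0$, so $u<0$ in $\Om$ whenever $u\le0$ on $\p\Om$. The
Rayleigh quotient of $u$ is
\[
R_k(u)=\frac{\int_\Om|u|S_k(D^2u)\,dx}{\int_\Om|u|^{k+1}\,dx}.
\]

Extending the work of Lions \cite{Lions} and Tso \cite{Tso} on the case $k=n$,
Wang \cite{W1,W2} proved that there are a number $\lambda=\lambda(k;\Om)>0$ and
a $k$-admissible function $w\in C^\infty(\Om)\cap C^{1,1}(\Ob)$ such that
\begin{equation}\label{EVP}
S_k(D^2w)=\lambda^k|w|^k\quad\text{in }\Om,\qquad w=0\quad\text{on }\p\Om,
\end{equation}
and that
\begin{equation}\label{Ray}
R_k(u)\ge\lambda^k\quad\text{for all $k$-admissible $u\in C^2(\Ob)$ with $u=0$
on $\p\Om$.}
\end{equation}
The number $\lambda$ is the $k$-Hessian eigenvalue. We fix one eigenfunction
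$w$ for the whole paper.

\subsection{A spectral characterization}
Following Kuo--Trudinger \cite{KT}, let
$\Gamma_k^*=\{\alpha\in\R^n:\alpha\cdot\mu\ge0\text{ for all }\mu\in\Gamma_k\}$,
and for $\alpha\in\Gamma_k^*$ put
\[
\rho_k^*(\alpha)=\inf\Big\{\frac{\alpha\cdot\mu}{n}:\ \mu\in\Gamma_k,\
\sigma_k(\mu)\ge\binom nk\Big\}.
\]
Let $V_k$ consist of the continuous fields $A$ of positive definite symmetric
matrices on $\Om$ whose eigenvalue vector $\alpha$ satisfies
$\alpha\in\Gamma_k^*$ and $\rho_k^*(\alpha)\ge\frac1n\binom nk^{1/k}$ at each
point. For $A\in V_k$, let $\lambda_1^A$ be the first positive Dirichlet
eigenvalue of $-\tr(AD^2\,\cdot\,)$, with eigenfunctions in
$W^{2,n}_{loc}(\Om)\cap C(\Ob)$. We understand this as the infimum of the
positive eigenvalues, with $\inf\emptyset=\infty$.

\begin{thm}[Spectral characterization]\label{thmA}
We have $\lambda(k;\Om)=\min_{A\in V_k}\lambda_1^A$.
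\end{thm}

For uniformly convex $\Om$ this is \cite[Theorem 1.1]{Le22}, and the case $k=n$
goes back to \cite{Lions}.

\subsection{The inverse iterative scheme}
Let $u_0\in C^2(\Ob)$ be $k$-admissible with $u_0\le0$ on $\p\Om$. Let $a_m>0$
satisfy $\sum_{m\ge0}a_m<\infty$; the choice in \cite{Le22} is
$a_m=(m+1)^{-2}$. Le's scheme is
\begin{equation}\label{IS}
S_k(D^2u_{m+1})=R_k(u_m)|u_m|^k+a_m\quad\text{in }\Om,\qquad
u_{m+1}=0\quad\text{on }\p\Om.
\end{equation}
It is well defined: for each positive $f\in C^2(\Ob)$, the equation
$S_k(D^2u)=f$ has a unique $k$-admissible solution $u\in C^3(\Ob)$ vanishing on
$\p\Om$; see Caffarelli--Nirenberg--Spruck \cite{CNS} and
\cite[Theorem 3.4]{W2}. Our main result is the following.

\begin{thm}[Convergence of the scheme]\label{thmB}
Let $1\le k\le n$ and let $(u_m)$ be given by \eqref{IS}. Then:
\begin{enumerate}
\item[(i)] $R_k(u_m)\to\lambda^k$.
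\item[(ii)] There is $c>0$ such that the whole sequence $(u_m)$ converges to
the eigenfunction $u_\infty=cw$, uniformly on $\Ob$ and strongly in
$W_0^{1,q}(\Om)$ for every $1\le q<\infty$.
\item[(iii)] For all $m\ge1$,
\[
0\le R_k^{1/k}(u_m)-\lambda
\le\lambda\,\frac{\int_\Om(|u_{m+1}|-|u_m|)|w|^k\,dx}{\int_\Om|u_1||w|^k\,dx}
\le\lambda\,\frac{\int_\Om(|u_\infty|-|u_m|)|w|^k\,dx}{\int_\Om|u_1||w|^k\,dx}.
\]
\end{enumerate}
\end{thm}

This contains all four parts of \cite[Theorem 1.2]{Le22}. In place of (ii),
that theorem gives a subsequence converging weakly in $W^{1,q}_{loc}$,
$q<\frac{nk}{n-k}$, to a nonzero function, with convergence of the $L^k$ norms.
It gives convergence to an eigenfunction only for $k=n$ (uniformly) and $k=1$
(in $W^{1,2}_0$). The question for $2\le k\le n-1$ is raised in \cite{Le22} and
is listed as open again in \cite{LeIt}.

For $X\in\Gamma_k$ and symmetric $Y$, define the numbers $\lambda_{k,i}(X,Y)$
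by
\begin{equation}\label{roots}
S_k(tX+Y)=S_k(X)\prod_{i=1}^k\big(t+\lambda_{k,i}(X,Y)\big)\qquad(t\in\R).
\end{equation}
By G\r{a}rding's theorem \cite{Ga} (see also \cite[Section 1]{CNS}), they are
real, and they are all positive if and only if $Y\in\Gamma_k$. We list them in
increasing order.

\begin{thm}[Local $W^{2,1}$ convergence]\label{thmC}
Let $2\le k\le n$, and let $u_m$ and $u_\infty=cw$ be as in Theorem \ref{thmB}.
Then, for $i=1,\dots,k$,
\[
\lambda_{k,i}(D^2w,D^2u_{m+1})\to c=\frac{|u_\infty|}{|w|}
\quad\text{and}\quad D^2u_{m+1}\to c\,D^2w\qquad\text{in }L^1_{loc}(\Om).
\]
In particular, every subsequence has a further subsequence along which the
Hessians converge almost everywhere.
\end{thm}

This contains \cite[Theorem 1.3]{Le22}. There the convergence is along
subsequences, and that of the Hessians is only almost everywhere when $k<n$.

\subsection{Earlier proofs and the present one}
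Abedin and Kitagawa \cite{AK} introduced the scheme for $k=n$ and $a_m=0$, a
degenerate case that we do not treat. Their proof, like those in
\cite{Le22,LeIt}, identifies the limit by passing to the limit in the nonlinear
equation. This uses the weak continuity of the Monge--Amp\`ere measure and the
uniqueness of weak eigenfunctions \cite{Le18}, which rests on Caffarelli's
regularity theory. In \cite{Le22}, the case $k=1$ has a separate proof, and
compactness for general $k$ comes from the gradient estimate of
Trudinger--Wang \cite{TW}. More recently, Lu and Zeriahi \cite{LZ} treated the
complex Monge--Amp\`ere and Hessian operators and the real Monge--Amp\`ere
operator by means of plurisubharmonic envelopes.

We never pass to the limit in the nonlinear equation, so we need no weak
solutions, no uniqueness theorem, and no distinction of cases. By the concavity
of $S_k^{1/k}$, the quotients $h_m=u_m/w$ satisfy
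\[
|w|^{k+1}(h_{m+1}-h_m)\ge\dv(w^2BDh_{m+1})\qquad(m\geq 1)
\]
for a fixed positive definite matrix field $B$. That is, they form a
supersolution of a linear heat equation in discrete time. Its mass increases,
and the usual energy estimate forces $Dh_m\to0$. Compactness comes from the
Aleksandrov--Bakelman--Pucci (ABP) maximum principle.

Several ingredients are borrowed. The H\"older estimate \eqref{Holder} is that
of \cite[Lemma 3.1]{AK}, as adapted in \cite{Le22}. The monotonicity of the
mass, and its use for (i) and (iii), are due to Le \cite{Le22}. So is the
comparison of arithmetic and geometric means in Section \ref{secC}. The proof
of Theorem \ref{thmA} follows the plan of \cite{Lions,Le22}, with direct
arguments for the two results quoted in \cite{Le22}. Dividing by a ground state
is classical, and the use of a convex function of the quotient is the relative
entropy method; see Michel--Mischler--Perthame \cite{MMP}. For an earlier
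gradient estimate by the ABP principle, see Guo--Phong--Tong \cite{GPT}. Our
contribution is to apply these last ideas to \eqref{IS}, in Steps 2 and 3 of
Section \ref{secB}, together with the matrix inequality \eqref{matrix}.

Section \ref{secL} collects the standard facts that we use. Theorems
\ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{secA},
\ref{secB} and \ref{secC}, respectively.

\section{The linearized operator}\label{secL}

Put $F=S_k^{1/k}$, and let $F'$ and $S_k'$ denote gradients with respect to the
matrix variable. The matrix cone $\Gamma_k$ is convex and contains the positive
definite matrices. On it, $F$ is concave and $F'$ is positive definite
\cite{CNS}. Since $F$ is homogeneous of degree one, concavity means that
\begin{equation}\label{conc}
\tr(F'(X)Y)\ge F(Y)\quad\text{for }X,Y\in\Gamma_k,\qquad
\text{with equality if }Y=X.
\end{equation}
Thus $F'(X)$ belongs to the set
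\[
\cA=\{A=A^T>0:\ \tr(AY)\ge F(Y)\text{ for all }Y\in\Gamma_k\}.
\]
For $A\in\cA$, the choice $Y=A^{-1}$ and the arithmetic--geometric mean
inequality give $n\ge F(A^{-1})\ge(\det A)^{-1/n}$. The ABP principle
\cite[Theorem 9.1]{GT} therefore takes the following form. If $A:\Om\to\cA$ is
continuous, $z\in W^{2,n}_{loc}(\Om)\cap C(\Ob)$ and $g\in L^n(\Om)$, then
\begin{equation}\label{ABP}
\tr(AD^2z)\ge-g\quad\Longrightarrow\quad
\sup_\Om z\le\sup_{\p\Om}z^++C(n,\Om)\|g\|_n .
\end{equation}
Here and below $\|\cdot\|_p$ is the norm of $L^p(\Om)$. The case $g=0$ is the
maximum principle. As a barrier we use the $k$-admissible solution
$\psi\in C^3(\Ob)$ of $S_k(D^2\psi)=1$ with $\psi=0$ on $\p\Om$. It satisfies
$\tr(AD^2\psi)\ge1$ for every $A\in\cA$.

Since $\Delta w>0$, Hopf's lemma gives $\dist(\cdot,\p\Om)\le C|w|$. Hence
\begin{equation}\label{Hopf}
|u|\le C\|Du\|_\infty|w|\quad\text{for all }u\in C^1(\Ob)\text{ with }u=0
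\text{ on }\p\Om.
\end{equation}

Finally, set
\[
B=\frac{S_k'(D^2w)}{k\lambda^k}=\frac{|w|^{k-1}}{\lambda}F'(D^2w).
\]
This matrix field is smooth and positive definite in $\Om$. It is bounded
because $w\in C^{1,1}(\Ob)$. Its rows are divergence free, as are those of
$S_k'(D^2u)$ for any $u\in C^3(\Om)$ \cite{Re}. By \eqref{conc} and
\eqref{EVP},
\begin{equation}\label{Bineq}
\tr(BD^2w)=|w|^k,\qquad
\tr(BD^2u)\ge\lambda^{-1}|w|^{k-1}F(D^2u)\quad\text{for $k$-admissible }u.
\end{equation}

\section{The spectral characterization of the $k$-Hessian eigenvalue}
\label{secA}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first check that $V_k$ is the set of continuous maps $\Om\to\cA$; compare
\cite[Proposition 2.1]{KT}. By homogeneity, the two conditions on the
eigenvalue vector $\alpha$ of $A$ say that
$\alpha\cdot\mu\ge\sigma_k(\mu)^{1/k}$ for all $\mu\in\Gamma_k$. In an
eigenbasis of $A$, this is the inequality $\tr(AY)\ge F(Y)$ for diagonal
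$Y\in\Gamma_k$. It implies the same inequality for every $Y\in\Gamma_k$.
Indeed, the diagonal part $Y_0$ of $Y$ is the average of the matrices $EYE$
with $E=\operatorname{diag}(\pm1,\dots,\pm1)$. So $Y_0\in\Gamma_k$, and
$\tr(AY)=\tr(AY_0)\ge F(Y_0)\ge F(Y)$ by concavity.

Now let $A\in V_k$ and $L=\tr(AD^2\,\cdot\,)$. Suppose that $-Lv=\mu v$, where
$\mu>0$ and $v\not\equiv0$ vanishes on $\p\Om$. Since
$L(\mu\|v\|_\infty\psi\pm v)\ge0$, the maximum principle gives
$|v|\le\mu\|v\|_\infty|\psi|$. By \eqref{Hopf}, $t=\sup_\Om|v/w|$ is finite and
positive. As $Lw\ge F(D^2w)=\lambda|w|$, we have
\[
L\Big(\frac{\mu t}{\lambda}\,w\pm v\Big)\ge\mu t|w|-\mu|v|\ge0 .
\]
Hence $|v|\le(\mu t/\lambda)|w|$, which forces $\mu\ge\lambda$. Thus
$\lambda_1^A\ge\lambda$. Equality holds for $A=F'(D^2w)\in V_k$, because then
$-Lw=\lambda w$.
\end{proof}

\section{Convergence to the $k$-Hessian eigenvalue and eigenfunction}
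\label{secB}

In the rest of the paper $m\ge1$, integrals without a domain are over $\Om$,
and constants $C$ do not depend on $m$. We write
\[
r_m=R_k^{1/k}(u_m),\qquad f_m=(r_m^k|u_m|^k+a_m)^{1/k},\qquad
h_m=\frac{u_m}{w},\qquad \omega=|w|^{k+1}.
\]
Then $F(D^2u_{m+1})=f_m\ge r_m|u_m|$, and $r_m\ge\lambda$ by \eqref{Ray}. Each
$h_m$ is positive and, by \eqref{Hopf}, bounded. Therefore
$wDh_m=Du_m-h_mDw$ is bounded as well.

\begin{lem}[The linear inequality]\label{key}
Let $\zeta\in C^1(\Om)$ be nonnegative, with $\zeta$ and $wD\zeta$ bounded.
Then
\begin{equation}\label{weak}
\int\big(\omega h_{m+1}\zeta+w^2BDh_{m+1}\cdot D\zeta\big)
=\int\zeta|w|\tr(BD^2u_{m+1})\ge\frac{r_m}{\lambda}\int\omega h_m\zeta .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=w^2BDh_{m+1}=B(wDu_{m+1}-u_{m+1}Dw)$. Since $B$ is symmetric and
divergence free, $\dv\xi=w\tr(BD^2u_{m+1})-u_{m+1}\tr(BD^2w)$. So
\eqref{Bineq} gives
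\[
\omega h_{m+1}-\dv\xi=|w|\tr(BD^2u_{m+1})\ge\frac{r_m}{\lambda}\,\omega h_m .
\]
Multiply by $\zeta$ and integrate by parts on
$\{\dist(\cdot,\p\Om)>\varepsilon\}$. For fixed $m$ we have $\xi=O(|w|)$, so
all integrands are bounded and the boundary term is $O(\varepsilon)$. Letting
$\varepsilon\to0$ gives \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Step 1: convergence of the Rayleigh quotients.}
Multiply \eqref{IS} by $|u_{m+1}|$, integrate, apply H\"older's inequality, and
divide by $\|u_{m+1}\|_{k+1}$. This gives
\begin{equation}\label{Holder}
r_{m+1}^k\|u_{m+1}\|_{k+1}^k\le r_m^k\|u_m\|_{k+1}^k+a_m|\Om|^{\frac k{k+1}}.
\end{equation}
Since $\sum a_m<\infty$ and $r_m\ge\lambda$, the sequence $(u_m)$ is bounded in
$L^{k+1}$, and hence in $L^2$. In particular, the masses
\[
I_m=\int\omega h_m=\int|u_m||w|^k>0
\]
are bounded. Taking $\zeta=1$ in \eqref{weak} gives
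$I_{m+1}\ge(r_m/\lambda)I_m\ge I_m$. Thus $I_m$ increases to a limit
$I_\infty\in(0,\infty)$, and
\begin{equation}\label{rate}
0\le r_m-\lambda\le\lambda\,\frac{I_{m+1}-I_m}{I_1}
\le\lambda\,\frac{I_\infty-I_m}{I_1}.
\end{equation}
This proves (i).

\smallskip
\emph{Step 2: a uniform Lipschitz bound.}
Let $L_m=\tr(F'(D^2u_{m+1})D^2\,\cdot\,)$. Using \eqref{conc}, and
differentiating the equation in a unit direction $e$, we get
\[
L_mu_{m+1}=f_m\le C(1+|u_m|),\qquad
|L_mD_eu_{m+1}|=|D_ef_m|\le r_m|Du_m|\le C|Du_m|.
\]
We use twice the inequality $\|g\|_n\le\|g\|_2^{2/n}\|g\|_\infty^{1-2/n}$,
together with the fact that a nonnegative sequence satisfying
$x_{m+1}\le C(1+x_m^{1-2/n})$ is bounded.

First apply \eqref{ABP} to $-u_{m+1}$. Since $\|u_m\|_2\le C$,
\[
\|u_{m+1}\|_\infty\le C(1+\|u_m\|_n)\le C\big(1+\|u_m\|_\infty^{1-2/n}\big).
\]
So $\|u_m\|_\infty\le C$, and $f_m\le K$ for some $K$ independent of $m$. Then
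$L_m(K\psi-u_{m+1})\ge0$, whence $K\psi\le u_{m+1}\le0$. It follows that
$|Du_m|\le C$ on $\p\Om$. As $\Delta u_m>0$, we deduce that
\begin{equation}\label{Lap}
\|\Delta u_m\|_1=\int_{\p\Om}\p_\nu u_m\le C,\qquad
\|Du_m\|_2^2=\int|u_m|\Delta u_m\le C.
\end{equation}
Now apply \eqref{ABP} to $D_eu_{m+1}\in C^2(\Ob)$ and take the supremum over
$e$:
\[
\|Du_{m+1}\|_\infty\le C(1+\|Du_m\|_n)\le C\big(1+\|Du_m\|_\infty^{1-2/n}\big).
\]
Hence $\|Du_m\|_\infty\le C$. By \eqref{Hopf}, there is a constant $H$ with
$h_m\le H$ for all $m$.

\smallskip
\emph{Step 3: identification of the limit.}
Let $g_m=H-h_m\ge0$, and take $\zeta=g_{m+1}$ in \eqref{weak}. Since
$r_m\ge\lambda$, we obtain
\[
\int w^2BDh_{m+1}\cdot Dh_{m+1}\le\int\omega\,(g_m-g_{m+1})\,g_{m+1}
\le\frac12\int\omega g_m^2-\frac12\int\omega g_{m+1}^2 .
\]
The right side telescopes, so the left side is summable in $m$. Since $w^2B$ is
continuous and positive definite in $\Om$, it follows that $Dh_m\to0$ in
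$L^2_{loc}(\Om)$.

By Step 2 and the Arzel\`a--Ascoli theorem, $(u_m)$ is precompact in $C(\Ob)$.
If $u$ is any limit point, then $D(u/w)=0$ in the sense of distributions. So
$u=cw$ for a constant $c$, and $c\int\omega=\int|u||w|^k=I_\infty$. Thus $c$ is
positive and does not depend on the limit point. Therefore the whole sequence
converges uniformly to $u_\infty=cw$, and \eqref{rate} is exactly (iii).
Finally, by \eqref{Lap},
\[
\|D(u_m-u_\infty)\|_2^2\le\|u_m-u_\infty\|_\infty\,
\|\Delta u_m-\Delta u_\infty\|_1\to0 .
\]
The gradients are uniformly bounded, so they converge in every $L^q$ with
$q<\infty$. This proves (ii).
\end{proof}

\section{$W^{2,1}$ convergence for the scheme}\label{secC}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $X=D^2w$, $Y=D^2u_{m+1}$ and $\mu_i=\lambda_{k,i}(X,Y)>0$. Comparing
coefficients in \eqref{roots} gives
\[
\frac1k\sum_{i=1}^k\mu_i=\frac{\tr(BY)}{|w|^k},\qquad
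\Big(\prod_{i=1}^k\mu_i\Big)^{1/k}=\frac{f_m}{\lambda|w|}\ge h_m .
\]
The first formula and \eqref{weak} with $\zeta=1$ show that
$\frac1k\int\omega\sum\mu_i=I_{m+1}$. The second and the arithmetic--geometric
mean inequality show that $\frac1k\sum\sqrt{\mu_i}\ge\sqrt{h_m}$. Therefore
\[
\frac1k\sum_{i=1}^k\int\omega\big(\sqrt{\mu_i}-\sqrt c\,\big)^2
\le I_{m+1}-2\sqrt c\int\omega\sqrt{h_m}+c\int\omega\longrightarrow0,
\]
because $I_{m+1}\to c\int\omega$ and $h_m\to c$ pointwise and boundedly. So
$\sqrt{\mu_i}\to\sqrt c$ in $L^2(\omega\,dx)$. Hence $\mu_i\to c$ in
$L^1(\omega\,dx)$, and in particular in $L^1_{loc}(\Om)$.

Since $\Delta w$ is bounded, it remains to prove that, in the
Hilbert--Schmidt norm,
\begin{equation}\label{matrix}
|Y-cX|\le\tr(X)\,\max_i|\mu_i-c| .
\end{equation}
Take $s>\max_i|\mu_i-c|$ and let $Z_\pm=sX\pm(Y-cX)$. The numbers
$\lambda_{k,i}(X,Z_\pm)$ are, up to order, $s\pm(\mu_i-c)$. They are positive,
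so $Z_\pm\in\Gamma_k$. As $k\ge2$, every $Z\in\Gamma_k$ satisfies $\tr Z>0$ and
$|Z|^2=(\tr Z)^2-2S_2(Z)\le(\tr Z)^2$. Thus
\[
2|Y-cX|=|Z_+-Z_-|\le\tr Z_++\tr Z_-=2s\tr X,
\]
and \eqref{matrix} follows.
\end{proof}

\end{document}
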